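\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\mJ}{\mathfrak J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Counting Equatorial Waves with a Pr\"ufer Angle:\\
a Short Proof of the Bal--Yu Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the shallow water model of equatorial waves, the bulk-edge correspondence predicts an excess of two eastward modes at every nonzero frequency. Bal and Yu showed that the prediction is correct when the Coriolis parameter is Lipschitz, and that each of its jumps changes the count by one at frequencies below half the size of the jump. We give a short, self-contained proof of this result. It rests on one first-order equation for the angle formed by the height and the meridional velocity. The number two comes from a full turn of the vector made of the Coriolis parameter and the wavenumber, and each correction is a slip of the angle by $\pi$. No mode has to be computed or identified.
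\end{abstract}

\section{Introduction}\label{sec:intro}

Waves trapped along the equator propagate preferentially to the east. The two modes responsible for this, the Kelvin and Yanai waves, appear in the work of Matsuno \cite{Matsuno}. Delplace, Marston and Venaille \cite{DMV} related their number to a Chern number, as at an interface between topological insulators; see also \cite{Bal22,Faure}. Bal and Yu \cite{BY} then determined how this number depends on the profile of the Coriolis force. The purpose of this paper is to simplify the proof of their theorem.

\paragraph{Shallow water model.}
The height $\eta$ and the velocity $(u,v)$ of the fluid evolve under the Hamiltonian
\begin{equation}\label{eq:H}
H=\begin{pmatrix}0&D_x&D_y\\ D_x&0&if(y)\\ D_y&-if(y)&0\end{pmatrix}
\quad\text{on } L^2(\Rm^2;\Cm^3),\qquad D=-i\partial .
\end{equation}
The Coriolis parameter $f$ is negative far to the south and positive far to the north. A Fourier transform in $x$ decomposes $H$ into operators $\hat H(\xi)$ on $L^2(\Rm;\Cm^3)$, in which $D_x$ is replaced by $\xi\in\Rm$.

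\paragraph{Edge current observable.}
Let $P(x)$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $\varphi'\in C_c^\infty(\Rm)$ be a density of frequencies, with integral $1$. The asymmetry of transport is measured by
\begin{equation}\label{eq:sigma}
\sigma_I=\Tr\, i[H,P]\,\varphi'(H).
\end{equation}
A related quantity is the \emph{spectral flow} through a level $E$. It is the number of times the eigenvalues of $\hat H(\xi)$ cross $E$ upwards, minus the number of times they cross it downwards, as $\xi$ runs through $\Rm$.

\paragraph{Bulk-edge correspondence (BEC).}
The BEC predicts $2\pi\sigma_I=2$. Since $H$ is not elliptic, the general theorems on the BEC for differential operators do not settle the question. The prediction is confirmed in \cite{Bal22} when $f'$ is small, and it can fail for a related model on a half plane \cite{GJT}. The result of \cite{BY} is that it holds for Lipschitz $f$ and fails by an explicit integer when $f$ jumps. Analogous corrections in photonics are studied in \cite{FB}.

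The proof in \cite{BY}, the only one we know, follows the branches of spectrum one by one. It treats the lines $E=\pm\xi$, which locate the Kelvin and Yanai modes, separately from the three sectors they bound. It then solves the problem with a single jump exactly, turns these solutions into quasi-modes, and excludes further branches by orthogonality. The identity between $2\pi\sigma_I$ and the spectral flow is taken from \cite{QB}.

\paragraph{Counting with an angle.}
The proof in \cite{BY} eliminates $\eta$ and $u$, which introduces the denominator $E^2-\xi^2$ and the distribution $f'$. We eliminate only $u$. Writing $f+i\xi=\rho e^{i\beta}$, we find that the angle $\theta$ of the pair $(\eta,-iv)$ solves
\begin{equation}\label{eq:prufer}
\theta'=E-\frac{\rho^2}{E}\,\sin^2(\theta-\beta).
\end{equation}
This equation is regular at $E=\pm\xi$, contains no derivative of $f$, and is monotone in $E$. It therefore provides one eigenvalue counting function for all $\xi$, which we only need to evaluate for large $|\xi|$.

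The method of the angle is Pr\"ufer's \cite{Prufer}; see \cite{Teschl,Weidmann} for Dirac systems. Edge modes have been counted by the winding of decaying solutions in \cite{ASV,Gontier} and, for general elliptic operators, in \cite{Bal26}. For shallow water, the closest precedent is the work of Iga \cite{Iga}, who classified the modes of a channel by the zeros of their eigenfunctions; see also \cite{PLLD}. The bulk invariant is read as the winding of a phase in \cite{ZLM}. Our contribution is to use \eqref{eq:prufer} to obtain the bulk term and the jump terms in a single computation.

\paragraph{Outline.}
Section~\ref{sec:main} states the results and explains the mechanism behind them. Section~\ref{sec:proof} proves them, including the discreteness of the spectrum and the existence of the trace \eqref{eq:sigma}. Only textbook facts are quoted.

\section{Main results}\label{sec:main}

We assume that the real function $f$ is the sum of a locally Lipschitz function, whose derivative we call $f'$, and a step function with jumps at $y_1<\dots<y_J$, where $J\ge0$. We also assume that
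\begin{equation}\label{eq:hyp}
f(y)\sgn(y)\to+\infty\quad\text{and}\quad f'(y)/f(y)\to0\qquad\text{as } |y|\to\infty .
\end{equation}
This includes the profiles of \cite{BY}, for which $f'$ is bounded and vanishes near the jumps. In the notation of that paper, we set, for $E>0$,
\[
f_{jo}=\frac{f(y_j^+)-f(y_j^-)}2,\qquad
\mJ_L(E)=\#\{j: f_{jo}>E\},\qquad
\mJ_R(E)=\#\{j: f_{jo}<-E\}.
\]

\begin{theorem}[BEC]\label{thm:smooth}
If $f$ has no jump and $0\notin\supp\varphi'$, then $2\pi\sigma_I=2$, and the spectral flow through each level in $\supp\varphi'$ equals $2$.
\end{theorem}

This is the case $J=0$ of the next statement.

\begin{theorem}[BEC violation]\label{thm:main}
Suppose that $\supp\varphi'$ contains neither $0$ nor any of the numbers $\pm f_{jo}$. Then the spectral flow through each $E\in\supp\varphi'$ equals
\[
\nu(E)=2-\mJ_L(|E|)+\mJ_R(|E|).
\]
The operator $i[H,P]\varphi'(H)$ is trace-class, and
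\begin{equation}\label{eq:main}
2\pi\sigma_I=\int_\Rm\varphi'(E)\,\nu(E)\,dE .
\end{equation}
In particular, if $\varphi'$ is supported in an interval of positive frequencies that contains no $|f_{jo}|$, then $2\pi\sigma_I=2-\mJ_L(E)+\mJ_R(E)$ for every $E$ in that interval.
\end{theorem}

Theorem~\ref{thm:smooth} and the last assertion above are Theorems 2.1 and 2.2 of \cite{BY}.

The following picture guides the proof. Where $\rho$ is large, \eqref{eq:prufer} has a stable equilibrium near $\beta+E/\rho$ and an unstable one near $\beta-E/\rho$, both modulo $\pi$. So $\theta$ follows $\beta$. Along a large loop in the $(\xi,y)$ plane, $\beta$ changes by $2\pi$, which is two periods of \eqref{eq:prufer}. This is the term $2$. At a jump, $\theta-\beta$ changes abruptly by about $2f_{jo}/\xi$. If this change is negative and exceeds the distance $2E/|\xi|$ between the equilibria, then $\theta$ slips by one period. These slips are the terms $\mJ_L$ and $\mJ_R$.

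\section{Derivation of the main results}\label{sec:proof}

\paragraph{Hamiltonian.}
Set $v=iw$ and $\psi=(\eta,u,w)$. The fibers become the real operators
\begin{equation}\label{eq:fiber}
\hat H(\xi)\psi=(\xi u+w',\ \xi\eta-fw,\ -\eta'-fu)=\hat H(0)\psi+\xi\gamma\psi,
\qquad \gamma\psi=(u,\eta,0).
\end{equation}
Their common domain consists of the $\psi\in L^2$ for which this distribution is in $L^2$. In particular $\eta,w\in H^1_{\rm loc}$ are continuous across the jumps. Truncation and mollification show that $C_c^\infty$ is a core, so $\hat H(\xi)$ is self-adjoint. We also have $i[H,P]=P'(x)\gamma$.

The unitary map $\psi(x,y)\mapsto{\rm Diag}(1,1,-1)\psi(-x,y)$ transforms $H$ into $-H$ and $P'(x)\gamma$ into $P'(-x)\gamma$, the current associated with $1-P(-x)$. It sends a branch $E(\xi)$ to $-E(-\xi)$, which has the same slopes. Since \eqref{eq:main} is linear in $\varphi'$, it suffices to treat positive frequencies. We thus fix a compact interval $I\subset(0,\infty)$ whose interior contains $S=\supp\varphi'$. From now on, $E\in I$.

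\paragraph{Equation for the angle.}
By a \emph{solution} we mean a real $\psi\neq0$, not necessarily in $L^2$, with $(\hat H(\xi)-E)\psi=0$. Equivalently,
\[
Eu=\xi\eta-fw,\qquad w'=E\eta-\xi u,\qquad \eta'=-Ew-fu .
\]
This is a traceless linear system for $(\eta,w)$ with locally bounded coefficients. If two solutions are square integrable near the same end of $\Rm$, their Wronskian is constant and integrable there, so they are proportional.

Write $\eta+iw=re^{i\theta}$ with $\theta$ continuous, and $f+i\xi=\rho e^{i\beta}$ with $\rho\geq0$. Then
\[
r^2\theta'=\eta w'-w\eta'=Er^2-Eu^2,\qquad Eu=-\rho r\sin(\theta-\beta),
\]
which gives \eqref{eq:prufer}. Conversely, every $\theta$ satisfying \eqref{eq:prufer} is the angle of a solution. The right side of \eqref{eq:prufer} equals $E-(f\sin\theta-\xi\cos\theta)^2/E$. It is smooth in $(\theta,\xi,E)$ and strictly increasing in $E$, so the usual comparison principle holds: if $\theta,\tilde\theta$ correspond to $E<\tilde E$, then $\tilde\theta-\theta$ times a positive integrating factor is strictly increasing in $y$.

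\paragraph{Behavior far from the equator.}
Where $\rho\ne0$ and away from the jumps, we use the rotated variables
\[
p+iq=e^{-i\beta}(\eta+iw).
\]
Let $\psi$ be real with $\eta,w\in H^1_{\rm loc}$, and let $g=(\hat H(\xi)-E)\psi$. We rotate the first and third components of $g$ in the same way, which preserves $|g|$. Then \eqref{eq:fiber} becomes
\begin{equation}\label{eq:rot}
q'=ap+g_1,\qquad -\rho q=Eu+g_2,\qquad p'=-aq-\rho u-g_3,
\end{equation}
with $a=E-\beta'=E+\xi f'/\rho^2$. By \eqref{eq:hyp}, we may fix $Y>0$ such that all jumps lie in $(-Y,Y)$ and
\[
|f|\ge2E,\qquad |f'|\le E|f|\qquad\text{for } |y|\ge Y,\ E\in I .
\]
We choose $\beta\in(-\frac\pi2,\frac\pi2)$ for $y\ge Y$ and $\beta\in(\frac\pi2,\frac{3\pi}2)$ for $y\le-Y$. Both choices are continuous in $(\xi,y)$.

\begin{lemma}\label{lem:pq}
For all $\xi\in\Rm$ and almost all $|y|\ge Y$, we have $(pq)'\ge\frac E2|\psi|^2-3|\psi|\,|g|$.
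\end{lemma}

\begin{proof}
From \eqref{eq:rot},
\[
(pq)'=a(p^2-q^2)+Eu^2+(pg_1+ug_2-qg_3).
\]
The last term is at most $|\psi||g|$ in absolute value. Since $\rho^2\ge2|\xi f|$, we have $\frac E2\le a\le\frac{3E}2$, so that $a(p^2-q^2)\ge\frac E2(p^2+q^2)-2Eq^2$. Since $\rho\ge2E$, the second equation in \eqref{eq:rot} gives $2|q|\le|u|+|g|/E$. Multiplying by $|q|$ and using $|qu|\le q^2+u^2/4$, we get $q^2\le u^2/4+|\psi||g|/E$. These three bounds prove the lemma.
\end{proof}

\paragraph{Counting function.}
The eigenvalues are found by matching the solutions that decay at the two ends.

\begin{lemma}\label{lem:count}
For each $(\xi,E)\in\Rm\times I$, there are unique functions $\theta_\pm$ satisfying \eqref{eq:prufer} and
\begin{equation}\label{eq:quad}
0\le\theta_--\beta\le\tfrac\pi2\ \text{ on }(-\infty,-Y],\qquad
-\tfrac\pi2\le\theta_+-\beta\le0\ \text{ on }[Y,\infty).
\end{equation}
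These inequalities are strict. The function $\Theta(\xi,E)=\theta_-(Y)-\theta_+(Y)$ is continuous, and strictly increasing in $E$. The number $E$ is an eigenvalue of $\hat H(\xi)$ if and only if $\Theta(\xi,E)\in\pi\Zm$, and it is then simple.
\end{lemma}

\begin{proof}
For any solution, $pq=\frac12r^2\sin2(\theta-\beta)$ is strictly increasing on $(-\infty,-Y]$ by Lemma~\ref{lem:pq}. For $z<-Y$, let $\theta^z$ solve \eqref{eq:prufer} with $\theta^z(z)=\beta(z)$. Then $pq>0$, and hence $0<\theta^z-\beta<\frac\pi2$, on $(z,-Y]$. The values $\theta^z(-Y)$ are thus bounded, and any limit point as $z\to-\infty$ yields a function $\theta_-$ as in \eqref{eq:quad}.

For any such $\theta_-$, the strictly increasing function $pq$ is nonnegative on $(-\infty,-Y]$. It is therefore positive, which makes \eqref{eq:quad} strict, and Lemma~\ref{lem:pq} gives
\[
\frac E2\int_{-\infty}^{-Y}|\psi|^2\,dy\le (pq)(-Y)<\infty .
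\]
So $\theta_-$ is the angle of the solution that is square integrable near $-\infty$. This determines $\theta_-$ modulo $\pi$, and \eqref{eq:quad} then determines it uniquely.

Uniqueness has two consequences. First, $\theta_-$ is continuous in $(\xi,E)$, because \eqref{eq:quad} bounds $\theta_-(-Y)$ and is preserved under limits. Second, $\theta^z\to\theta_-$ as $z\to-\infty$. By comparison, $\theta^z(-Y)$ increases with $E$, so $\theta_-(-Y)$ is nondecreasing in $E$. Comparison on $[-Y,Y]$ then shows that $\theta_-(Y)$ is strictly increasing in $E$.

The same argument with $z\to+\infty$, where now $pq<0$ on $[Y,z)$, produces $\theta_+$ and shows that $\theta_+(Y)$ is continuous and nonincreasing in $E$. Finally, an eigenvector exists exactly when the two decaying solutions are proportional, that is, when $\Theta\in\pi\Zm$. It is then a multiple of either one.
\end{proof}

We define the counting function
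\[
N(\xi,E)=\lfloor\Theta(\xi,E)/\pi\rfloor .
\]
As $E$ increases, it goes up by one at each eigenvalue of $\hat H(\xi)$ and is otherwise constant.

\paragraph{Large wavenumbers.}
The next lemma contains the whole computation of the invariant.

\begin{lemma}\label{lem:large}
There is $M>0$ such that, for $|\xi|\ge M$, no $E\in S$ is an eigenvalue of $\hat H(\xi)$ and
\[
N(\xi,E)=-\mJ_R(E)\ \text{ if }\xi\ge M,\qquad
N(\xi,E)=2-\mJ_L(E)\ \text{ if }\xi\le-M .
\]
\end{lemma}

\begin{proof}
Let $s=\sgn\xi$ and $|\xi|\to\infty$. All error terms below are uniform in $E\in S$ and $y\in[-Y,Y]$. On $[-Y,Y]$ we take the principal argument $\beta\in(-\pi,\pi)$, which is a smooth function of $f$ since $\xi\ne0$. At $y=Y$ it agrees with our earlier choice. At $y=-Y$ it agrees with it if $s=1$, and is smaller by $2\pi$ if $s=-1$. Thus $\delta=\theta_--\beta$ satisfies
\begin{equation}\label{eq:start}
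\delta(-Y)\in(1-s)\pi+(0,\tfrac\pi2).
\end{equation}
We follow $\delta$ from $-Y$ to $Y$.

\emph{Between jumps.} Here $a=E+O(|\xi|^{-1})$ and $\rho^2=\xi^2+O(1)$. With $g=0$, \eqref{eq:rot} reads $q'=ap$ and $p'=(\rho^2/E-a)q$. For $Q=|\xi|q/E$, this gives
\[
Q'=(|\xi|+O(1))\,p,\qquad p'=(|\xi|+O(1))\,Q .
\]
Let $\chi$ be the argument of $p+iQ$ that lies in the same quadrant as $\delta$. Then
\[
\tan\chi=\frac{|\xi|}{E}\tan\delta,\qquad \chi'=|\xi|\cos2\chi+O(1).
\]
For $k\in\Zm$, let $B_k=k\pi+(-\frac\pi4,\frac{3\pi}4)$. In a fixed compact subset of $B_k$, and at distance at least $\eps$ from $k\pi+\frac\pi4$, the angle $\chi$ moves toward $k\pi+\frac\pi4$ with speed at least $c_\eps|\xi|$. The jumps cut $[-Y,Y]$ into $J+1$ intervals of fixed length. If $\chi$ enters one of them in a fixed compact subset of $B_k$, it therefore leaves with
\begin{equation}\label{eq:exit}
\chi=k\pi+\frac\pi4+o(1),\qquad\text{that is,}\qquad \delta=k\pi+\frac{E+o(1)}{|\xi|}.
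\end{equation}
By \eqref{eq:start}, this applies to the first interval with $k=1-s$.

\emph{Across a jump.} Since $\theta_-$ is continuous,
\[
\delta(y_j^+)-\delta(y_j^-)=\int_{f(y_j^-)}^{f(y_j^+)}\frac{\xi\,dt}{\xi^2+t^2}
=\frac{2sf_{jo}+o(1)}{|\xi|}.
\]
If \eqref{eq:exit} holds at $y_j^-$, it follows that
\[
\chi(y_j^+)=k\pi+\arctan\Big(1+\frac{2sf_{jo}}E\Big)+o(1).
\]
This lies in $B_k$ if $sf_{jo}>-E$ and in $B_{k-1}$ if $sf_{jo}<-E$. It stays in a fixed compact subset, because the compact set $S$ does not contain $|f_{jo}|$.

By induction on $j$, \eqref{eq:exit} holds at $y=Y$ with
\[
k=1-s-\#\{j: sf_{jo}<-E\}.
\]
Hence $\theta_-(Y)-\beta(Y)\in k\pi+(0,\frac\pi2)$ for large $|\xi|$, while $\theta_+(Y)-\beta(Y)\in(-\frac\pi2,0)$. So $k\pi<\Theta<(k+1)\pi$, and $N=k$. This is the claim for $s=\pm1$.
\end{proof}

We can now conclude, with the help of two routine facts proved afterwards: the spectrum in $I$ is discrete (Lemma~\ref{lem:discrete}), and $\sigma_I$ may be computed fiber by fiber (Lemma~\ref{lem:trace}).

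\begin{proof}[Proof of Theorems~\ref{thm:smooth} and~\ref{thm:main}]
Fix $\xi_0$ and an interval $[\alpha_0,\alpha_1]\subset I$ containing $S$, whose end points are not eigenvalues of $\hat H(\xi_0)$. By Lemmas~\ref{lem:count} and~\ref{lem:discrete}, the spectrum of $\hat H(\xi_0)$ in this interval consists of finitely many simple isolated eigenvalues. Since $\gamma$ is bounded, analytic perturbation theory \cite[Ch.~VII, \S\S1--3]{Kato} shows that the same holds for $\xi$ near $\xi_0$, that these eigenvalues $E_n(\xi)$ and their rank-one projectors $\Pi_n(\xi)$ are analytic in $\xi$, and that $E_n'=\tr\gamma\Pi_n$. By Lemma~\ref{lem:count}, for $\xi$ near $\xi_0$ and $E\in[\alpha_0,\alpha_1]$,
\begin{equation}\label{eq:local}
N(\xi,E)=N(\xi_0,\alpha_0)+\#\{n:E_n(\xi)\le E\}.
\end{equation}
Thus $N(\cdot,E)$ goes down by one at each upward crossing of the level $E$, and up by one at each downward crossing. For $E\in S$, the crossings lie in $[-M,M]$ by Lemma~\ref{lem:large}, and are finite in number by analyticity. The spectral flow is therefore
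\[
N(-M,E)-N(M,E)=2-\mJ_L(E)+\mJ_R(E)=\nu(E).
\]

Next, let $G(\xi)=\varphi'(\hat H(\xi))$. Locally, $G=\sum_n\varphi'(E_n)\Pi_n$, so $G$ is smooth in trace norm. It vanishes for $|\xi|\ge M$. By \eqref{eq:local},
\[
\tr\gamma G(\xi)=\sum_n\varphi'(E_n)E_n'=-\frac{d}{d\xi}\int\varphi'(E)N(\xi,E)\,dE .
\]
Integrating over $[-M,M]$ and applying Lemma~\ref{lem:trace} gives \eqref{eq:main}.
\end{proof}

\paragraph{Discreteness of the spectrum and existence of the trace.}
It remains to prove the two facts used above.

\begin{lemma}\label{lem:discrete}
The operator $\hat H(\xi)$ has no essential spectrum in $I$.
\end{lemma}

\begin{proof}
Otherwise, Weyl's criterion gives $E\in I$ and unit vectors $\psi_k$ in the domain that tend weakly to $0$, with $g_k=(\hat H(\xi)-E)\psi_k\to0$ in $L^2$. We may take them real, since the operator is real. By \eqref{eq:fiber}, $\eta_k$ and $w_k$ are bounded in $H^1(-Y,Y)$, so they tend to $0$ uniformly on $[-Y,Y]$. The second component of \eqref{eq:fiber} then gives $u_k\to0$ in $L^2(-Y,Y)$. The function $p_kq_k$ is integrable on $|y|\geq Y$, so it tends to $0$ along some sequences $y\to\pm\infty$. Integrating Lemma~\ref{lem:pq}, we get
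\[
\frac E2\int_{|y|\ge Y}|\psi_k|^2\,dy\le(p_kq_k)(-Y)-(p_kq_k)(Y)+3\|g_k\|\longrightarrow0 .
\]
This contradicts $\|\psi_k\|=1$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $G(\xi)=\varphi'(\hat H(\xi))$ is compactly supported in $\xi$ and smooth in trace norm, then $i[H,P]\varphi'(H)$ is trace-class and $2\pi\sigma_I=\int\tr\gamma G(\xi)\,d\xi$.
\end{lemma}

\begin{proof}
By Fourier inversion, $G(\xi)=\int e^{it\xi}K(t)\,dt$, where $K$ is integrable in trace norm. Let $\kappa\in C_c^\infty(\Rm)$ equal $1$ on the support of $G$. On $L^2(\Rm_x)\otimes L^2(\Rm_y;\Cm^3)$, we have
\[
i[H,P]\varphi'(H)=\int \big(P'(x)\kappa(D_x)e^{itD_x}\big)\otimes\gamma K(t)\,dt .
\]
The first factor has a Schwartz-class kernel. It is therefore trace-class, and its trace is the integral of the kernel along the diagonal, namely $\frac1{2\pi}\int\kappa(\xi)e^{it\xi}d\xi$, since $\int P'=1$. Its trace norm does not depend on $t$, because $e^{itD_x}$ is unitary. The integral thus converges in trace norm, and its trace is $\frac1{2\pi}\int\kappa(\xi)\tr\gamma G(\xi)\,d\xi$, as claimed.
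\end{proof}

\end{document}
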